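# Short proofs of the Collevecchio–Schmitz speed bounds on regular trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collevecchio and Schmitz proved explicit lower bounds on the speed of once-reinforced random walk and of random walk in random environment on a regular tree. We give short proofs of both, with better constants. For the reinforced walk, a linear combination of height and range has constant drift. This replaces their local-time estimate and gives a bound that is linear, rather than quadratic, in the escape probability. For the random environment, a scalar recursion over the levels of the tree replaces their auxiliary walks on random subtrees.

## 1. Results

### The models

Consider the $b$-ary tree, $b\ge2$, with root $\rho$. Give $\rho$ an extra parent $o$. Write $|x|$ for the level of $x$, so that $|\rho|=0$ and $|o|=-1$. The walk $X$ starts at $\rho$, and from $o$ it always steps to $\rho$.

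**Once-reinforced random walk (ORRW).** Fix $\delta\ge1$. The edge $o\rho$ and all previously crossed edges have weight $\delta$. The other edges have weight $1$. The walk chooses an incident edge with probability proportional to its weight.

**Random walk in random environment (RWRE).** The vertices $x\ne o$ carry i.i.d. positive vectors $(A_y:y\text{ a child of }x)$, each coordinate having the law of a variable $A$. From $x$, the walk steps to its parent with weight $1$ and to a child $y$ with weight $A_y$. The symbols $\mathbf P,\mathbf E$ include averaging over the environment. Put
$$S=\sum_{|y|=1}A_y,\qquad a=\mathbf E[A^{-1}],\qquad \sigma=\mathbf E[A^{-2}]^{1/2}.$$

In both models, let $L$ be the total number of visits to $\rho$, and let
$$\beta=\mathbf P(X\text{ hits }o),\qquad p=1-\beta,\qquad v=\liminf_{n\to\infty}\frac{\mathbf E|X_n|}{n}.$$
It is known that $|X_n|/n$ converges almost surely to a constant, for ORRW [DKL] and for transient RWRE [G]. By bounded convergence this constant is $v$. We use these results only to identify $v$ with the almost sure speed. We do not use any known positivity result.

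For $\psi\ge1$, run the walk on the finite tree of levels $-1,\dots,\psi$, reflected at level $\psi$. Let $N_\psi$ be the number of level-$\psi$ vertices visited before $o$. Let $\alpha_\psi$ be the extinction probability of the Galton–Watson process with offspring number $N_\psi$.

This is the branching process of [C, CS]. There, a level-$\psi$ vertex is coloured if a walk on the path from $o$ to that vertex reaches it before $o$. Those coupled path walks are the traces of the single walk on the finite tree, so the number of coloured vertices is $N_\psi$.

### Previous results

The main result of [CS] is the following pair of speed bounds. Numbering and constants refer to the 2009 arXiv version.

**Theorem CS** ([CS, Theorems 2.15 and 2.10]).

(i) *For ORRW with $\delta>1$, choose $\psi$ with $b^\psi\prod_{j=1}^\psi\frac j{j+\delta}>1$. Then*
$$v\ \ge\ \frac{p}{\mathbf EL}\ \ge\ (1-\alpha_\psi)^2\frac b{b+\delta}\ >\ 0 .$$

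(ii) *For RWRE with $\alpha_\psi<1$ and $\sigma<\infty$,*
$$v\ \ge\ \frac{1-\alpha_\psi}{\mathbf EL}\ \ge\ \frac{1-\alpha_\psi}{\Theta}\ >\ 0,$$
*where, for a numerical constant $c_2\ge1$,*
$$\Theta=\sqrt{c_2}\,\Big\|1+\frac1S\Big\|_2\bigg[1+\sum_{n\ge2}\Big(bn\sum_{j=0}^{n-1}\sigma^{2j}\Big)^{1/2}\Big(1-\big(1-\alpha_\psi^{\,b^{n-2}}\big)^b\Big)^{1/2}\bigg].$$

Positivity of the speed was proved earlier by Durrett, Kesten and Limic [DKL] for ORRW, together with the upper bound $v\le b/(b+\delta)$. Aidékon [A] proved positivity for transient RWRE with $\mathbf E[1/S]<\infty$, without an explicit constant. Collevecchio, Holmes and Kious [CHK] later proved positivity for biased reinforced walks on Galton–Watson trees, using exponential clocks and coupled extension processes as in [CS]. I know of no later simplification of the proof of Theorem CS.

### What is new

**Theorem 1.** *For ORRW with $\delta\ge1$, we have $p>0$ and, for every $\psi$,*
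$$v\ \ge\ \frac{(b-1)\,p}{(b+1)\,p+2(\delta-1)}\ >\ p^2\frac b{b+\delta}\ \ge\ (1-\alpha_\psi)^2\frac b{b+\delta}.\tag{1}$$

The first bound is exact at $\delta=1$. It exceeds the bound $(1-\alpha_\psi)^2b/(b+\delta)$ by a factor that tends to infinity with $\delta$. It is also nondecreasing in $p$, so one may replace $p$ by $1-\alpha_\psi$ whenever this is positive.

**Theorem 2.** *For RWRE with $p>0$ and $\sigma<\infty$, we have $v\ge p/\mathbf EL$ and, for every $\psi$,*
$$\mathbf EL\ \le\ \mathbf E\Big[1+\frac1S\Big]\Big(1+(1+\sigma)\sum_{k\ge0}a^k\beta^{\,b^k/2}\Big)\ \le\ \Theta.\tag{2}$$

The proof of Theorem 1 needs no exponential clocks, no comparison of initial weight configurations and no bound on local times. The proof of Theorem 2 needs no random cut sets and no moment estimates for auxiliary walks.

Our argument bypasses the intermediate quantity $p/\mathbf EL$ in Theorem CS(i). Section 5 gives a short separate proof of the bound on that quantity, so every inequality in Theorem CS is recovered. The further results of [CS] on regeneration times are not treated here.

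## 2. A lemma for both models

Let $R_n$ be the number of distinct vertices other than $o$ among $X_0,\dots,X_n$.

**Lemma 3.** *In both models:*

(a) $p\,\mathbf ER_n\le \mathbf E|X_n|+1$;

(b) $v\ge p/\mathbf EL$;

(c) $p\ge1-\alpha_\psi$ *for every* $\psi$.

Parts (a) and (b) are fixed-time versions of the counting arguments in [A, Section 2] and [CS]. The branching comparison in (c) goes back to [C].

*Proof.* The transition rule at a vertex depends only on its own environment vector (RWRE), or on which of its children have been visited (ORRW). Hence, for any level $k\ge0$, we can build $X$ from the following independent pieces:

- the walk $Y$ on levels $-1,\dots,k$, reflected at level $k$;
- for each $x$ at level $k$, a copy $X^x$ of $X$ on the subtree of $x$, with the parent of $x$ playing the role of $o$.

Run $Y$, replacing each step from a level-$k$ vertex $x$ to its parent by the next unused excursion of $X^x$ from $x$ to that parent. If the excursion never ends, follow it forever. The copy $X^x$ is not used before the first visit to $x$. It is therefore independent of the event $V_x$ that $x$ is visited by time $n$.

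(a) With probability $p\,\mathbf P(V_x)$, the event $V_x$ occurs and $X^x$ never hits the parent of $x$. In that case $x$ is $X_n$ or an ancestor of $X_n$. There are $|X_n|+1$ such vertices other than $o$. Sum over $x\ne o$.

(b) The walk $X$ visits $x$ at most as often as $X^x$ does. So the expected number of visits to $x$ by time $n$ is at most $\mathbf P(V_x)\,\mathbf EL$. The vertex $o$ is visited at most $L$ times. Summing gives $n+1\le(\mathbf ER_n+1)\,\mathbf EL$. Now apply (a).

(c) Let $\beta_n$ be the probability of hitting $o$ before level $n$. Then $\beta_0=0$ and $\beta_n\uparrow\beta$. Take $k=\psi$. For $X$ to hit $o$ before level $n+\psi$, the first excursion of $X^x$ must end before reaching that level, for each of the $N_\psi$ level-$\psi$ vertices $x$ that $Y$ visits before $o$. By independence,
$$\beta_{n+\psi}\le f(\beta_n),\qquad\text{where } f(s)=\mathbf E[s^{N_\psi}].$$
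Since $f$ is nondecreasing and $f(\alpha_\psi)=\alpha_\psi$, induction gives $\beta_{j\psi}\le\alpha_\psi$ for all $j$. ∎

## 3. The reinforced walk: proof of Theorem 1

Put $c=\delta-1\ge0$.

**The escape probability is positive.** We recall the gambler's ruin computation of [C]. Observe the finite-tree walk on the path from $o$ to a fixed level-$\psi$ vertex. This is an ORRW on that path. Let $q_j$ be its probability of reaching level $j$ before $o$, starting from its first arrival at level $j-1$. All edges behind it have equal weight, so
$$q_j=\frac1{1+\delta}+\frac\delta{1+\delta}\cdot\frac{j-1}{j}\,q_j,\qquad\text{that is,}\qquad q_j=\frac j{j+\delta}.$$
Thus $\mathbf EN_\psi=b^\psi\prod_{j\le\psi}\frac j{j+\delta}$. The product decays only polynomially, so $\mathbf EN_\psi>1$ for large $\psi$. Whenever $\mathbf EN_\psi>1$, Lemma 3(c) gives $p\ge1-\alpha_\psi>0$.

**The drift identity.** Suppose the walk is at a vertex other than $o$ with $k$ unvisited children. The total incident weight is $W=(b+1)\delta-ck$. The height has drift $1-2\delta/W$, and $R_n$ increases with probability $k/W$. Therefore
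$$M_n=(b+1)|X_n|+2cR_n$$
has drift
$$(b+1)-2\,\frac{(b+1)\delta-ck}{W}=b-1,\tag{3}$$
whatever the value of $k$. At $o$ the drift is $b+1$. Together with Lemma 3(a), this gives
$$(b-1)n\ \le\ \mathbf EM_n\ \le\ (b+1)\,\mathbf E|X_n|+\frac{2c}p\big(\mathbf E|X_n|+1\big).$$
Dividing by $n$ and letting $n\to\infty$ proves the first inequality of (1).

**Comparison of the constants.** Put $s=b+\delta=b+1+c$. The second inequality of (1) says that
$$(b-1)s>bp\big((b+1)p+2c\big).$$
To avoid $o$, the walk must take its first step to a child, so $p\le b/s$. It therefore suffices to check the inequality at $p=b/s$. There, the difference of the two sides, multiplied by $s^2$, equals
$$(b-1)s^3-b^3(b+1)-2b^2cs=(b+1)(b^2-b-1)+(b^2-3)cs+(b-1)c^3 .$$
This is positive for $b\ge2$. The last inequality of (1) is Lemma 3(c). ∎

## 4. The random environment: proof of Theorem 2

The inequality $v\ge p/\mathbf EL$ is Lemma 3(b), so we need only prove (2).

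Given the environment, let $p_x$ be the probability that the walk started at $x$ never hits the parent of $x$. Then $L$ is conditionally geometric with success probability $\sum_{|y|=1}A_yp_y/(1+S)$. These $p_y$ are copies of $p_\rho$, independent of the vector at the root. Convexity of $t\mapsto1/t$ gives
$$\mathbf EL=\mathbf E\frac{1+S}{\sum_y A_yp_y}\le\mathbf E\Big[\frac{1+S}S\sum_y\frac{A_y}S\,\frac1{p_y}\Big]=\mathbf E\Big[1+\frac1S\Big]\,\mathbf E\frac1{p_\rho}.\tag{4}$$

**A recursion over levels.** Fix $n$. For $0\le|x|\le n$, let $g_x>0$ be the probability, given the environment, that the walk from $x$ reaches level $n$ before the parent of $x$. Then $g_x=1$ on level $n$. For $|x|<n$, conditioning on the first step gives the standard recursion
$$g_x=\frac{C_x}{1+C_x},\qquad C_x=\sum_{y\text{ child of }x}A_yg_y.\tag{5}$$
Define
$$Q_k=\prod_{|x|=k}(1-g_x),\qquad F_k=\frac{Q_k}{1-Q_k}.$$
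Then $F_n=0$ and $1+F_0=1/g_\rho$. Independence of the subtrees gives $\mathbf EQ_k^2\le\mathbf EQ_k\le\beta^{\,b^k}$.

Fix $k<n$. With all sums taken over $|y|=k+1$, put
$$B_k=\frac{\sum g_yA_y^{-1}}{\sum g_y}.$$
Using (5), then Cauchy–Schwarz, and then $\sum g_y\ge1-Q_{k+1}$, we obtain
$$\frac1{F_k}=\prod_{|x|=k}(1+C_x)-1\ \ge\ \sum A_yg_y\ \ge\ \frac{\sum g_y}{B_k}\ \ge\ \frac1{B_k(1+F_{k+1})}.$$
Since $Q_k\le1$, it follows that
$$F_k=Q_k(1+F_k)\le Q_k(1+B_k)+B_kF_{k+1}.$$

Condition on the vectors carried by levels $\ge k+1$. This fixes $F_{k+1}$ and makes $B_k$ a convex combination of copies of $A^{-1}$. Hence $\mathbf E[B_kF_{k+1}]=a\,\mathbf EF_{k+1}$ and $\|B_k\|_2\le\sigma$. By Cauchy–Schwarz,
$$\mathbf EF_k\le(1+\sigma)\,\beta^{\,b^k/2}+a\,\mathbf EF_{k+1}.$$
Iterate this from $F_n=0$. Then let $n\to\infty$, so that $g_\rho\downarrow p_\rho$. Monotone convergence gives
$$\mathbf E\frac1{p_\rho}\le1+(1+\sigma)\sum_{k\ge0}a^k\beta^{\,b^k/2}<\infty .$$
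In particular the walk is transient in almost every environment. With (4), this proves the first inequality of (2).

**Comparison of the constants.** Compare term $k$ of our series with term $n=k+2$ of $\Theta$. Since $a\le\sigma$,
$$(1+\sigma)a^k\le\sigma^k+\sigma^{k+1}\le\Big(2\sum_{j=0}^{k+1}\sigma^{2j}\Big)^{1/2}.$$
Lemma 3(c) gives $\beta^{\,b^k}\le\alpha_\psi^{\,b^k}\le1-(1-\alpha_\psi^{\,b^k})^b$. Also $\mathbf E[1+1/S]\le\|1+1/S\|_2$. These three bounds give the second inequality of (2). ∎

If $\alpha_\psi<1$ and $\sigma<\infty$, then $\Theta<\infty$, because $\|1/S\|_2\le\sigma$ and $1-(1-t)^b\le bt$ on $[0,1]$. Thus Theorem 2 and Lemma 3(c) prove all of Theorem CS(ii).

When $a<b$, the same formulas give a bound in closed form.

**Corollary 4.** *If $a<b$, then $v\ge\dfrac{(b-a)^2}{b(b+a)}$.*

*Proof.* By (5) and the inequality between harmonic and arithmetic means,
$$\frac1{g_x}\le1+\frac1{b^2}\sum_{y\text{ child of }x}\frac1{A_yg_y}.$$
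Since $A_y$ and $g_y$ are independent, backward induction on the level gives $\mathbf E[1/g_x]\le(1-a/b)^{-1}$. Hence $\mathbf E[1/p_\rho]\le(1-a/b)^{-1}$, and Jensen's inequality gives $p\ge1-a/b$. The same inequality of means gives $\mathbf E[1/S]\le a/b$. Apply (4) and Lemma 3(b). ∎

The numerical example in [CS] has $b=2$ and $a=122/315$. Corollary 4 gives $v\ge0.544$, compared with $v\ge0.1229$ there.

## 5. The intermediate inequality for ORRW

Theorem 1 has already proved the speed bound of Theorem CS(i). By Lemma 3(b) and (c), the full chain of inequalities stated there follows from
$$\mathbf EL\le\frac{b+\delta}{b\,p}.\tag{6}$$
As in [CS], the point is that reinforcing extra edges in advance cannot lower the escape probability. We prove this with lists of instructions, in the spirit of [HS].

Give each vertex $x\ne o$ an independent list of i.i.d. uniform neighbours, read as proposed steps. A proposal is accepted with probability equal to the weight of the edge divided by $\delta$. The accepted steps form an ORRW. Equivalently, the first $G_y$ proposals to enter $y$ from its parent are rejected, and all other proposals are accepted. Here the $G_y$ are independent, with $\mathbf P(G_y\ge j)=(1-1/\delta)^j$. Reinforcing the edge to $y$ in advance sets $G_y=0$.

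Fix $n$. Start the walk at $x$, and send it straight back to $x$ whenever it steps to the parent of $x$. Let $U_x$ count these steps before level $n$ is reached. Then $U_x=0$ on level $n$, and for $0\le|x|<n$,
$$U_x=\min_{y\text{ child of }x}\#\big\{\text{proposals of the parent in }x\text{'s list before the }(G_y+U_y+1)\text{-th proposal of }y\big\}.$$
Indeed, the first $G_y$ proposals of $y$ are rejected, the next $U_y$ start excursions that return, and the following one leads to level $n$.

By backward induction, $U_\rho$ is nondecreasing in every $G_y$. The walk avoids $o$ exactly when $U_\rho=0$ for every $n$. So the escape probability is at least $p$, whichever extra edges are reinforced in advance.

At each visit to $\rho$, given the past, the walk steps to a child with probability at least $b/(b+\delta)$. By the preceding paragraph, it then never returns with probability at least $p$. Thus $\mathbf P(L>j)\le\big(1-pb/(b+\delta)\big)^j$. This proves (6) and completes the proof of Theorem CS. ∎

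**Remark.** Identity (3) also improves the upper bound $b/(b+\delta)$ of [DKL]. Since $o$ is visited at most $L$ times, (3) and (6) give $\mathbf EM_n=(b-1)n+O(1)$. Hence $r=\lim\mathbf ER_n/n$ exists for $\delta>1$, and
$$(b+1)\,v+2(\delta-1)\,r=b-1 .$$
Since $r\ge v$, we obtain $v\le\dfrac{b-1}{b+2\delta-1}<\dfrac b{b+\delta}$.

The process $M_n$ is a tree analogue of the martingale, obtained by dividing increments by edge weights, that Davis [D] used for reinforced walk on $\mathbb Z$. Bou-Rabee and Peres [BP] use a different potential, also compensated at first crossings, to bound the range on $\mathbb Z^d$.
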